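\documentclass[11pt]{article}
\usepackage[margin=2.25cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\tw}{\mathrm{tw}}
\newcommand{\bn}{\mathrm{bn}}
\newcommand{\wcol}{\mathrm{wcol}}
\newcommand{\atw}{\alpha\textnormal{-}\tw}
\newcommand{\abn}{\alpha\textnormal{-}\bn}
\newcommand{\awcol}{\alpha\textnormal{-}\wcol}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Awesomeness at bounded radius}
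\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A hereditary class can have treewidth bounded by a function of the clique number and yet have unbounded $\alpha$-treewidth. We show that this failure needs connected sets of large radius. Our main tool is a min--max theorem: if the shallow bipartite induced minors of a graph are sparse, then every family of connected sets of radius at most $r$ has a hitting set whose independence number is linear in the largest number of pairwise anticomplete members. The ratio is polynomial in $r$ and in the density of the minors, and does not depend on the order or the clique number of the graph.

We derive two characterisations for hereditary classes. First, for every $r$ the brambles of radius $r$ have hitting sets of bounded independence number if and only if, for every $k\ge0$, the class excludes the $k$-subdivision of some biclique and its line graph. Second, these independence numbers are polynomial in $r$ if and only if every subclass of bounded clique number has polynomial expansion, if and only if $\alpha$-treewidth is $O(\alpha(G)^{1-\varepsilon})$ for some $\varepsilon>0$. In all such classes, $\alpha$-treewidth is polynomial in the length of a longest induced path. We also show that degeneracy and symmetric difference are not awesome, answering two questions of Be\v{s}ter \v{S}torgel, Dallard, Lozin, Milani\v{c}, and Zamaraev.
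\end{abstract}

\noindent\textbf{Keywords:} tree-independence number, clique number, bramble, induced minor, nowhere dense class, polynomial expansion

\noindent\textbf{2020 Mathematics Subject Classification:} 05C69, 05C75, 05C83, 05D10

\section{Introduction}

Many graph parameters are defined through the sizes of certain vertex sets. Measuring these sets by their independence number turns a parameter $\rho$ into its \emph{independence variant} $\alpha$-$\rho$, which can be small on dense graphs. The best known example is $\alpha$-treewidth, or tree-independence number~\cite{Yolov,DMS2}. By Ramsey's theorem, bounded $\alpha$-$\rho$ forces $\rho$ to be bounded by a function of the clique number. Be\v{s}ter \v{S}torgel, Dallard, Lozin, Milani\v{c}, and Zamaraev~\cite{Awesome} call $\rho$ \emph{awesome} if the converse holds in every hereditary class. Such a converse is valuable because it reduces questions about dense graphs to their sparse induced subgraphs. Dallard, Milani\v{c}, and \v{S}torgel~\cite{DMS3} conjectured it for treewidth, and Chudnovsky and Trotignon~\cite{CT} disproved the conjecture.

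Two lines of work have recovered parts of it. The first restricts the class. Hajebi and Spirkl~\cite{HS} proved the conjecture for classes defined by finitely many forbidden induced subgraphs. In particular, $\{P_n,K_{n,n}\}$-free graphs have bounded $\alpha$-treewidth.

The second line allows bounds that grow with the number $n$ of vertices. Chudnovsky, E~S, and Lokshtanov~\cite{CEL} proved a version with polylogarithmic factors. Munaro~\cite{Munaro} showed that a hereditary class has $\alpha$-treewidth $O(n^{1-\varepsilon})$ exactly when its subclasses of bounded clique number have polynomial expansion. Chudnovsky, Codsi, E~S, and Lokshtanov~\cite{CCEL} classified the growth of $\alpha$-treewidth in induced-minor-closed classes up to subpolynomial factors.

We ask for a statement that covers all hereditary classes and does not involve $n$.
\begin{center}
Does the conjecture become true when only connected sets of bounded radius are considered?
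\end{center}
Treewidth is the largest order of a bramble~\cite{ST}. Restricting the members of the bramble to radius at most $r$ gives the \emph{shallow bramble number} $\bn_r$ of Bousquet, Cames van Batenburg, Esperet, Joret, and Micek~\cite{Shallow}. We show that $\abn_r$ is bounded by a polynomial in $r$ in every $(\tw,\omega)$-bounded class, so the answer is yes. Much weaker hypotheses suffice, and we determine them exactly. Our main results are the following.
\begin{itemize}
\item \textbf{A min--max theorem} (Theorem~\ref{thm:duality}). Suppose that the bipartite depth-$(3r+1)$ induced minors of $G$ have at most $d$ edges per vertex. Then every family of connected sets of radius at most $r$, with no more than $\nu$ pairwise anticomplete members, has a hitting set of independence number $O(d^6(r+1)^4\nu)$.
\item \textbf{The obstructions} (Theorem~\ref{thm:nowhere}). A hereditary class has bounded $\abn_r$ for every $r$ if and only if, for every $k\ge 0$, it excludes the $k$-subdivision of some biclique and its line graph. Equivalently, every $\bn_r$ is bounded by a polynomial in $\omega$ whose degree does not depend on $r$. Equivalently again, the independence variants of all weak colouring numbers are $\alpha(G)^{o(1)}$. This is an analogue, for dense graphs, of the characterisation of nowhere dense classes by Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO}.
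\item \textbf{Polynomial expansion is awesome} (Theorem~\ref{thm:poly}). All subclasses of bounded clique number have polynomial expansion if and only if $\abn_r$ is polynomial in $r$, if and only if $\atw(G)=O(\alpha(G)^{1-\varepsilon})$ for some $\varepsilon>0$. Thus $n$ can be replaced by $\alpha(G)$ in Munaro's theorem.
\item \textbf{Induced paths} (Corollaries~\ref{cor:paths} and~\ref{cor:biclique}). In these classes, $\alpha$-treewidth is polynomial in the order $p$ of a longest induced path. It is $O_t(p^4)$ for graphs with no $K_{t,t}$ induced minor. We also obtain a new proof of the theorem of Hajebi and Spirkl on $\{P_n,K_{n,n}\}$-free graphs.
\end{itemize}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:framework} relates the parameters of bounded radius to $\alpha$-treewidth. In Section~\ref{sec:awful} we answer two questions from~\cite{Awesome} by showing that degeneracy and symmetric difference are not awesome. The main results are proved in Section~\ref{sec:awesome}, and open problems are collected in Section~\ref{sec:discussion}.

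\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, logarithms are binary, $[n]=\{1,\dots,n\}$, and $r$ is always a nonnegative integer. A graph is \emph{$H$-free} if it has no induced copy of $H$. For $X\subseteq V(G)$ we write $\alpha(X)$ for $\alpha(G[X])$. Two vertex sets \emph{touch} if they intersect or are joined by an edge, and are \emph{anticomplete} otherwise. We use the same words for vertices and paths. The function $\alpha$ is subadditive, and it is additive on pairwise anticomplete sets.

\begin{observation}\label{obs:exchange}
Let $J$ be a largest independent subset of $A\subseteq V(G)$. For every $X\subseteq V(G)$, at least $\alpha(A\cap X)$ vertices of $J$ touch $X$.
\end{observation}

\begin{proof}
Otherwise, replacing these vertices by a largest independent subset of $A\cap X$ would enlarge~$J$.
\end{proof}

A set $X$ is \emph{$r$-shallow} if it contains a vertex, its \emph{centre}, whose distance in $G[X]$ to every vertex of $X$ is at most $r$. A graph $H$ is a \emph{depth-$r$ minor} of $G$ if there are disjoint $r$-shallow \emph{branch sets} $X_a$, $a\in V(H)$, such that $X_a$ and $X_b$ touch whenever $ab\in E(H)$. It is a \emph{depth-$r$ induced minor} if no other two branch sets touch. A depth-$k$ induced minor of a depth-$r$ induced minor of $G$ is a depth-$(2rk+r+k)$ induced minor of $G$.

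A class has \emph{polynomial expansion} if the average degree of the depth-$r$ minors of its members is bounded by a polynomial in $r$. The \emph{$k$-subdivision} $H^{(k)}$ is obtained from $H$ by replacing each edge with a path of $k+1$ edges; thus $H^{(0)}=H$. The line graph of $H$ is $L(H)$.

As in~\cite{Awesome}, $\tw(G)$ is the least possible size of a largest bag in a tree decomposition of $G$, with nothing subtracted. Measuring the bags by $\alpha$ gives $\atw(G)$. A parameter $\rho$ is \emph{clique-bounded} in a hereditary class, and the class is \emph{$(\rho,\omega)$-bounded}, if $\rho$ is bounded there by a function of $\omega$. A parameter that is not awesome is \emph{awful}. It is \emph{weakly awesome} if a polynomial bound in $\omega$ implies bounded $\alpha$-$\rho$.

\section{The framework}\label{sec:framework}

\subsection{Parameters of bounded radius}

A \emph{depth-$r$ bramble} is a family of pairwise touching $r$-shallow sets. A \emph{hitting set} of a family is a set meeting all its members. The number $\bn_r(G)$ is the maximum, over all depth-$r$ brambles, of the minimum size of a hitting set. Replacing size by independence number defines $\abn_r(G)$.

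Given a linear order on $V(G)$, a vertex $u$ is \emph{weakly $r$-reachable} from $v$ if $u$ is the smallest vertex of some $u$--$v$ path with at most $r$ edges. Let $W_r(v)$ be the set of these vertices. The \emph{weak colouring number} $\wcol_r(G)$ is the minimum of $\max_v|W_r(v)|$ over all orders, and $\awcol_r(G)$ is the minimum of $\max_v\alpha(W_r(v))$. Both $\bn_r$ and $\wcol_r$ are basic hyperparameters in the sense of~\cite{Awesome}.

\begin{observation}\label{obs:lower}
If $K_{t,t}$ is a depth-$r$ induced minor of $G$, then $\abn_{3r+1}(G)\ge t$. Moreover, every graph $G$ satisfies $\abn_r(G)\le\awcol_{4r+1}(G)$.
\end{observation}

\begin{proof}
Let $A_1,\dots,A_t$ and $B_1,\dots,B_t$ be the branch sets of the two sides. The sets $A_i\cup B_j$ form a depth-$(3r+1)$ bramble. A hitting set meets every $A_i$ or every $B_j$, so it contains $t$ independent vertices.

For the second assertion, fix an order and a nonempty depth-$r$ bramble. Choose a member $X$ whose smallest vertex $v$ is as large as possible. For every member $Y$, a path in $G[X\cup Y]$ shows that the smallest vertex of $Y$ lies in $W_{4r+1}(v)$. Hence $W_{4r+1}(v)$ is a hitting set.
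\end{proof}

Our upper bounds use only bipartite induced minors. Let $d_r(G,m)$ be the least positive integer $d$ such that $|E(H)|\le d|V(H)|$ for every bipartite depth-$r$ induced minor $H$ of $G$ with at most $m$ vertices. Put
\[
d_r(G)=\max_m d_r(G,m)\qquad\text{and}\qquad c_r(G,m)=2^{28}\,d_r(G,2m)^6\,(r+1)^4 .
\]

\subsection{From shallow brambles to tree decompositions}

The next proposition combines two standard arguments: ball growing, as in the separator theorem of Plotkin, Rao, and Smith~\cite{PRS}, and the recursive construction of a tree decomposition from separators (see~\cite{DFGKM} for its use with $\alpha$).

\begin{proposition}\label{prop:tw}
Let $G$ be a non-null graph.
\begin{enumerate}[label=(\alph*)]
\item If every induced path in $G$ has at most $p$ vertices, then $\atw(G)\le 5\,\abn_p(G)+1$.
\item If $0<\eta\le1$ and $r\ge 2\eta^{-1}\log\alpha(G)+1$, then $\atw(G)\le 5\,\abn_r(G)+5\eta\,\alpha(G)+1$.
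\end{enumerate}
\end{proposition}

\begin{proof}
In case (a) put $r=p$. Let $z$ be the least integer such that every induced subgraph $G'$ has a set $Z$ with $\alpha(Z)\le z$ for which all components of $G'-Z$ are $r$-shallow. In case (a) we have $z=0$.

In case (b) we claim that $z\le\eta\,\alpha(G)$. Pick a vertex of $G'$ and let $D_i$ be the ball of radius $i$ around it. Let $j\ge0$ be least with $\alpha(D_{2j+2})\le(1+\eta)\alpha(D_{2j})$. Then $2^{\eta j}\le(1+\eta)^j\le\alpha(G)$, so $D_{2j+1}$ is $r$-shallow. The set $D_{2j+2}\setminus D_{2j+1}$ is anticomplete to $D_{2j}$, so its independence number is at most $\eta\,\alpha(D_{2j})$. Add this set to $Z$, delete $D_{2j+2}$, and repeat. The balls $D_{2j+1}$ obtained in this way are the components of $G'-Z$. Their independence numbers sum to at most $\alpha(G)$, which proves the claim.

Put $k=\abn_r(G)+z$. We show by induction on $|V(G')|$ that, whenever $A\subseteq V(G')$ and $\alpha(A)\le4k+1$, the induced subgraph $G'$ has a tree decomposition in which some bag contains $A$ and all bags have independence number at most $5k+1$. If $\alpha(G')\le 4k+1$, one bag suffices. Otherwise enlarge $A$ until $\alpha(A)=4k+1$, and let $J$ be a largest independent subset of $A$.

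The $r$-shallow subsets of $V(G')$ containing more than $2k$ vertices of $J$ pairwise intersect. They therefore have a hitting set $B_0\subseteq V(G')$ with $\alpha(B_0)\le\abn_r(G)$. Let $B=B_0\cup Z$, where $Z$ is chosen for $G'-B_0$; then $\alpha(B)\le k$. Each component $C$ of $G'-B$ contains at most $2k$ vertices of $J$, and so touches at most $2k+|J\cap B|\le3k$ of them. By Observation~\ref{obs:exchange}, the set $A_C=B\cup(A\cap C)$ satisfies $\alpha(A_C)\le4k$. In particular $B\cup C\ne V(G')$. Apply induction to each $G'[B\cup C]$ with the set $A_C$, and join the bags containing the sets $A_C$ to a new bag $A\cup B$.
\end{proof}

\section{Awful graph parameters}\label{sec:awful}

Looking only at bounded distances does not by itself make a parameter awesome. The \emph{degeneracy} of $G$ is the maximum, over non-null induced subgraphs, of the least size of a neighbourhood. The \emph{symmetric difference} of $G$ is the maximum, over induced subgraphs with at least two vertices, of the least size of a set $(N(x)\mathbin{\triangle}N(y))\setminus\{x,y\}$ with $x\ne y$. Whether these two parameters are awesome was asked in~\cite[Section~6]{Awesome}.

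\begin{theorem}\label{thm:awful}
Degeneracy and symmetric difference are awful. They are not even weakly awesome.
\end{theorem}

\begin{proof}
For $k\ge2$, let $H$ be a $k$-regular graph of girth greater than $k(k^2+1)$; such graphs exist by~\cite{ES}. Colour $H$ greedily with $k^2+1$ colours so that distinct vertices at distance at most two get different colours. Let $G_k$ be obtained from $H$ by turning each colour class into a clique.

Every set $N_H(x)$ is independent in $G_k$, so $G_k$ has $\alpha$-degeneracy at least $k$. A vertex $y\ne x$ touches at most two vertices of $N_H(x)$ in $G_k$: one of its own colour, and one neighbour in $H$. Hence the independence variant of symmetric difference is at least $k-2$.

Now let $G'$ be a non-null induced subgraph of $G_k$, and let $w=\omega(G')$. It has at most $w$ vertices of each colour. If $w\ge k$, all its degrees are less than $2w$. If $w<k$, then $H[V(G')]$ is a forest, so $G'$ has a vertex of degree at most $w$. Thus degeneracy is at most $2\omega$ in the hereditary closure of $\{G_k:k\ge 2\}$. Choosing $x$ of minimum degree in $G'$ and $y$ of minimum degree in $G'-x$ shows that symmetric difference is at most $4\omega$.
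\end{proof}

\begin{remark}\label{rem:line}
For fixed $r\ge4$, the parameter $\bn_r$ is not weakly awesome either. A line graph has maximum degree at most $2\omega-2$. Every depth-$r$ bramble is hit by a ball of radius $r+1$, so line graphs satisfy $\bn_r\le(2\omega)^{r+1}$. However, $K_{t,t}$ is a depth-$1$ induced minor of $L(K_{t,t}^{(1)})$, so $\abn_4$ is unbounded on line graphs. For this reason our characterisations concern all radii at once.
\end{remark}

\section{Awesomeness at bounded radius}\label{sec:awesome}

We first prove a separator theorem, from which the min--max theorem follows. A linear program yields either the separator or a random system of short paths that rarely touch. Rounding a fractional separator or else sampling from the dual is a familiar scheme, used for $\alpha$-treewidth in~\cite{CEL}. In our setting, sampling alone gives too few anticomplete paths for a contradiction. Lemma~\ref{lem:untangle} supplies the missing factor.

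\subsection{Untangling bundles}

Fix $G$ and $r$. A \emph{bundle of size $c$} consists of a vertex, its \emph{root}, and a sequence of $c$ paths, its \emph{legs}, each starting at the root and having at most $r$ edges. The legs may overlap or coincide. The \emph{conflict graph} of bundles $F_1,\dots,F_N$ of size $c$ has node set $[N]\times[c]$. Nodes $(a,i)$ and $(b,j)$ are adjacent if $a\neq b$ and the $i$th leg of $F_a$ touches the $j$th leg of $F_b$.

In a graph of average degree about $\Delta$, one can in general find an independent set containing only about a $1/\Delta$ fraction of the vertices. For conflict graphs the fraction does not depend on $\Delta$.

\begin{lemma}\label{lem:untangle}
Let $\Delta\ge2$ be an integer, let $c=\Delta^2$, and let $d\ge d_r(G,N)$. If the conflict graph $\Gamma$ of $N$ bundles of size $c$ has average degree at most $\Delta/2$, then $\alpha(\Gamma)\ge Nc/(96d)$.
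\end{lemma}

\begin{proof}
Let $\Gamma'$ be induced by the nodes of degree at most $\Delta$ in $\Gamma$. It has at least $Nc/2$ nodes. For $a<b$, let $e_{ab}$ be the number of edges of $\Gamma'$ between the nodes of $F_a$ and those of $F_b$, and put $w_{ab}=\min\{e_{ab},c\}$. We claim that
\begin{equation}\label{eq:weights}
\sum_{a<b}w_{ab}\le 6dNc .
\end{equation}

For each pair $a<b$, fix a set $E_{ab}$ of $w_{ab}$ of these edges. Let $M\subseteq\bigcup E_{ab}$ be maximal subject to being an induced matching of $\Gamma'$ with at most one edge from each $E_{ab}$. For an edge $e\in M$, at most $2\Delta^2$ edges have an end equal or adjacent to an end of $e$, and at most $c$ edges lie in the same set $E_{ab}$ as $e$. By maximality, $\sum w_{ab}\le3c|M|$. It remains to show that $|M|\le2dN$.

The matching $M$ defines a simple graph on $[N]$ with $|M|$ edges. Let $H$ be a bipartite subgraph of it with at least $|M|/2$ edges and no isolated vertices. Each edge $ab$ of $H$ corresponds to a leg $P$ of $F_a$ and a leg $Q$ of $F_b$ that touch. The two roots are distinct, since otherwise $P$ would touch all $c>\Delta$ legs of $F_b$. Replace $P$ and $Q$ by nonempty initial segments that still touch and have minimum total length. These segments are disjoint. Indeed, if they shared a vertex, one of them would have at least two vertices, and they would still touch after its last vertex was removed.

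For $a\in V(H)$, let $X_a$ be the union of the shortened legs of $F_a$ that correspond to edges of $H$. This set is $r$-shallow. As $M$ is induced, two legs from different bundles and different edges of $M$ are anticomplete. So the sets $X_a$ are disjoint, and two of them touch exactly when they correspond to an edge of $H$. Thus $H$ is a bipartite depth-$r$ induced minor of $G$, and $|M|/2\le dN$. This proves~\eqref{eq:weights}.

Now select each bundle independently with probability $\sigma=1/(24d)$, and take all nodes of $\Gamma'$ in selected bundles. For each selected pair $a<b$, discard the nodes of $F_a$ with a $\Gamma'$-neighbour in $F_b$. There are at most $w_{ab}$ such nodes. What remains is independent in $\Gamma$, and its expected size is at least
\[
\sigma\cdot\frac{Nc}{2}-\sigma^2\cdot6dNc=\frac{Nc}{96d}.\qedhere
\]
\end{proof}

\subsection{Separators and duality}

\begin{theorem}\label{thm:halving}
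For every graph $G$, every $r$, and every nonempty set $A\subseteq V(G)$, there is a set $B\subseteq V(G)$ with $\alpha(B)\le\alpha(A)/2$ such that
\[
\alpha(A\cap X)<c_r(G,\alpha(A))
\]
for every $r$-shallow set $X$ disjoint from $B$.
\end{theorem}

\begin{proof}
Let $J$ be a largest independent subset of $A$, and put
\[
m=|J|,\qquad d=d_r(G,2m),\qquad \ell=r+1,\qquad \Delta=2^{14}d^3\ell^2,\qquad c=\Delta^2=c_r(G,m).
\]
Call a bundle of size $c$ \emph{spread} if there are distinct vertices $j_1,\dots,j_c\in J$ such that its $i$th leg touches $j_i$ for every $i$. By Observation~\ref{obs:exchange}, every $r$-shallow set $X$ with $\alpha(A\cap X)\ge c$ contains a spread bundle rooted at its centre. So it suffices to find $B$ with $\alpha(B)\le m/2$ that meets some leg of every spread bundle. We may assume that a spread bundle exists.

For a bundle $F$ and a vertex $u$, let $\lambda_F(u)$ be the fraction of the legs of $F$ that contain $u$. Then $\sum_u\lambda_F(u)\le\ell$. Consider the linear program
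\begin{align*}
\text{minimise } z\quad\text{subject to}\quad
&\textstyle\sum_u\lambda_F(u)\,x_u\ge1&&\text{for every spread bundle }F,\\
&\textstyle\sum_{u\in I}x_u\le z&&\text{for every independent set }I,\\
&x_u\ge0&&\text{for every vertex }u.
\end{align*}
Let $(x,z^*)$ be an optimal solution, and put $\zeta=m/(2\ell)$. If $z^*\le\zeta$, take $B=\{u:x_u\ge1/\ell\}$. Then $\alpha(B)\le\ell z^*\le m/2$. Every spread bundle has a leg of weight at least $1$, and this leg meets $B$. So we assume that $z^*>\zeta$ and derive a contradiction.

\medskip
\noindent\textbf{Random legs rarely touch.}
By duality, there are nonnegative weights $y_F$ on the spread bundles and $\mu_I$ on the independent sets with
\[
\sum_Fy_F=z^*,\qquad \sum_I\mu_I=1,\qquad \sum_Fy_F\lambda_F(u)\le\sum_{I\ni u}\mu_I\quad\text{for all }u.
\]
A \emph{random bundle} is chosen with probabilities $y_F/z^*$, and a \emph{random leg} is a uniformly chosen leg of a random bundle. Let $p(u)$ be the probability that a random leg contains $u$. An independent set drawn from $\mu$ contains $u$ with probability at least $\zeta p(u)$. Deleting its vertices with suitable probabilities gives a random independent set $I$ with $\Pr(u\in I)=\zeta p(u)$ for all $u$. In particular, $\E|I|\le\zeta\ell=m/2$.

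Let $I'$ be an independent copy of $I$, and let $T$ count the pairs $(u,u')\in I\times I'$ that touch. Split $I$ into at most $1+|I|/m$ parts of size at most $m$, and do the same for $I'$. A part of $I$ and a part of $I'$ together induce a bipartite graph on at most $2m$ vertices. They therefore contribute at most $m+2dm\le3dm$ to $T$. By independence, $\E T\le(3/2)^2\cdot3dm\le7dm$.

Let $q$ be the probability that two independently chosen random legs touch. The union bound gives
\[
q\le\sum_{(u,u')\text{ touching}}p(u)p(u')=\frac{\E T}{\zeta^2}\le\frac{28d\ell^2}{m}.
\]

\medskip
\noindent\textbf{A dense induced minor.}
Choose $N=\lceil m/(56d\ell^2\Delta)\rceil$ random bundles independently; note that $N\le m$. The expected average degree of their conflict graph is $(N-1)cq\le\Delta/2$. Fix an outcome with average degree at most $\Delta/2$. By Lemma~\ref{lem:untangle}, the conflict graph has an independent set of size at least
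\[
\frac{Nc}{96d}\ge\frac{m\Delta}{5376\,d^2\ell^2}>3dm .
\]
For each bundle $F_a$ represented in this set, let $Y_a$ be the union of its legs in the set. The sets $Y_a$ are $r$-shallow and pairwise anticomplete. Since the bundles are spread, there are more than $3dm$ pairs $(a,j)$ such that $j\in J$ touches $Y_a$.

A vertex of $J$ that lies in some $Y_a$ touches no other of these sets, so such vertices account for at most $m$ pairs. The remaining pairs are the edges of a bipartite depth-$r$ induced minor, whose branch sets are the sets $Y_a$ and the remaining vertices of $J$. This minor has at most $N+m\le2m$ vertices, and hence at most $2dm$ edges. So there are at most $m+2dm\le3dm$ pairs, a contradiction.
\end{proof}

Applying this theorem to an optimal hitting set gives the min--max theorem.

\begin{theorem}\label{thm:duality}
Let $\mathcal F$ be a nonempty family of $r$-shallow sets in a graph $G$. Let $\nu$ be the largest number of pairwise anticomplete members of $\mathcal F$, and let $\tau$ be the least independence number of a hitting set of $\mathcal F$. Then
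\[
\nu\le\tau\le2\,c_{3r+1}(G,\tau)\,\nu\le2^{29}\,d_{3r+1}(G)^6\,(3r+2)^4\,\nu .
\]
In particular, $\abn_r(G)\le2^{29}\,d_{3r+1}(G)^6\,(3r+2)^4$.
\end{theorem}

\begin{proof}
Only the middle inequality needs proof. Let $A$ be a hitting set with $\alpha(A)=\tau$, and let $B$ be given by Theorem~\ref{thm:halving} for $A$ and radius $3r+1$. Let $\mathcal F'$ consist of the members disjoint from $B$. Choose a maximal collection $X_1,\dots,X_k$ of pairwise anticomplete members of $\mathcal F'$, so that $k\le\nu$.

Let $U_i$ be the union of the members of $\mathcal F'$ that touch $X_i$. Each $U_i$ is $(3r+1)$-shallow and disjoint from $B$, and each member of $\mathcal F'$ lies in some $U_i$. Hence $B\cup\bigcup_i(A\cap U_i)$ is a hitting set of $\mathcal F$. This gives $\tau\le\tau/2+\nu\,c_{3r+1}(G,\tau)$.
\end{proof}

Applying it repeatedly gives a vertex order.

\begin{theorem}\label{thm:wcol}
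Every non-null graph $G$ satisfies $\awcol_r(G)\le c_r(G,\alpha(G))\cdot(1+\log\alpha(G))$.
\end{theorem}

\begin{proof}
Put $A_0=V(G)$. While $A_i\ne\emptyset$, let $A_{i+1}$ be the set given by Theorem~\ref{thm:halving} for $A_i$. At most $1+\log\alpha(G)$ of these sets are nonempty. The \emph{level} of a vertex is the largest $i$ such that it lies in $A_i$. Order the vertices so that those of higher level are smaller.

Suppose that $u\in W_r(v)$ has level $i$. All vertices of a witnessing path have level at most $i$, so the path avoids $A_{i+1}$. Thus $u\in A_i\cap X$, where $X$ is the ball of radius $r$ around $v$ in $G-A_{i+1}$. Each level therefore contributes less than $c_r(G,\alpha(G))$ to $\alpha(W_r(v))$.
\end{proof}

\begin{remark}
The logarithm is necessary. The graphs $S_n$ of~\cite[Section~4]{Awesome} are chordal and $P_6$-free, have fewer than $3^n$ vertices, and have $\alpha$-treedepth at least $n$. Their bipartite induced minors are forests, so $d_r(S_n)=1$. Any order yields a treedepth decomposition, obtained by recursively rooting each component at its smallest vertex. As $S_n$ is $P_6$-free, the path from the root to $v$ has vertex set $W_4(v)$. Hence $\awcol_4(S_n)\ge n$.
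\end{remark}

\subsection{The obstructions}

We now describe the classes in which every $\abn_r$ is bounded. The first step turns shallow biclique minors into induced subgraphs. It is a Ramsey argument of the kind used for the crossings of Dreier, M\"ahlmann, and Toru\'nczyk~\cite{DMT}.

\begin{lemma}\label{lem:ramsey}
Let $\G$ be a hereditary class. Suppose that, for some $r$, every $K_{s,s}$ is a depth-$r$ induced minor of a graph in $\G$. Then there is $k\ge0$ such that $\G$ contains $K_{t,t}^{(k)}$ for all $t$, or contains $L(K_{t,t}^{(k)})$ for all~$t$.
\end{lemma}

\begin{proof}
We may assume that $\G$ excludes some $K_{h,h}$. Consider families of paths $P_{ij}=x^0_{ij}\dots x^m_{ij}$ indexed by rows $i\in[s]$ and columns $j\in[s]$. Such a family is an \emph{array} of order $s$ and length $m$ if
\begin{enumerate}[label=(A\arabic*)]
\item the first vertices of the paths in each row pairwise touch, as do the last vertices of the paths in each column;
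\item $P_{ij}$ and $P_{i'j'}$ are anticomplete whenever $i\ne i'$ and $j\ne j'$.
\end{enumerate}
The family is \emph{homogeneous} if whether $x^p_{ij}$ and $x^q_{i'j'}$ are equal, adjacent, or neither depends only on $p$, $q$, and the signs of $i-i'$ and $j-j'$. By the product Ramsey theorem~\cite{GRS}, for fixed $m$, every sufficiently large family has a homogeneous subfamily of any prescribed order, obtained by deleting rows and columns.

We first find arrays of unbounded order and length at most $2r+1$. Take branch sets $A_i$ and $B_j$ of a large biclique. Let $P_{ij}$ join their centres, using a path with at most $r$ edges in $A_i$ followed by one in $B_j$. By Ramsey's theorem, we may assume that the lengths of both parts are independent of $(i,j)$, and that the family is homogeneous of order at least $2h$. Condition (A1) holds. If (A2) fails, then some $x^p_{ij}\in A_i$ is adjacent to some $x^q_{i'j'}\in B_{j'}$, with $i\ne i'$ and $j\ne j'$. Choose $h$ positions $(i,j)$ in distinct rows and $h$ positions $(i',j')$ in distinct columns, all with this pattern of signs. The corresponding vertices induce $K_{h,h}$, a contradiction.

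An array is \emph{pointed on the left} if $x^0_{ij}$ does not depend on $j$, and \emph{pointed on the right} if $x^m_{ij}$ does not depend on $i$. Choose $m$ minimum, and then the number of pointed ends maximum, such that graphs in $\G$ contain such arrays of unbounded order. Take a homogeneous one of order $s\ge3$, where $s$ is so large that no array of order at least $s-1$ in a graph of $\G$ improves on this choice. Its paths are induced, since a chord would shorten all of them. If $m=0$, then (A1) and (A2) show that the vertices $x^0_{ij}$ are distinct and induce $L(K_{s,s})$. So assume that $m\ge1$.

For $p\ge1$ and $j\ne j'$, the vertices $x^p_{ij}$ and $x^p_{ij'}$ do not touch. Otherwise, deleting the first $p$ vertices of every path would give a shorter array. Symmetrically, $x^p_{ij}$ and $x^p_{i'j}$ do not touch for $p<m$ and $i\ne i'$.

Suppose next that $x^p_{ij}$ touches $x^q_{ij'}$, where $p<q$ and $j\ne j'$. Reversing the order of the columns if necessary, assume that $j<j'$. For every row $a$ and every column $b\ge2$, consider the sequence
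\[
x^p_{a1}\,x^q_{ab}\,x^{q+1}_{ab}\dots x^m_{ab}.
\]
It is a path: an equality $x^p_{a1}=x^{q'}_{ab}$ with $q'\ge q$ would give $x^{q'}_{a2}=x^{q'}_{a3}$, which was just excluded. After discarding one row, these paths form an array of order $s-1$. Condition (A2) is preserved because the vertices $x^p_{a1}$ pairwise do not touch. The new array has length $m-q+1$ and is pointed on the left, and its right end is unchanged. By our choice, $q=1$ and the original array was already pointed on the left. In that case $x^p_{ij}x^q_{ij'}$ is simply the first edge of $P_{ij'}$.

Thus the paths of a row either share their first vertex or have first vertices forming a clique, and there are no other common vertices or additional edges between them. The same holds for columns and last vertices. If both ends are pointed, the array induces $K_{s,s}^{(m-1)}$. If neither is, it induces $L(K_{s,s}^{(m)})$. Suppose finally that only one end, say the left, is pointed. Given $t$ with $s\ge\max\{2t,t^2\}$, identify the vertices of $K_{t,t}$ with distinct rows and give each edge $ii'$ its own column $j$. The corresponding paths $P_{ij}$ and $P_{i'j}$ together induce $K_{t,t}^{(2m)}$. As $s$ can be arbitrarily large and $\G$ is hereditary, the lemma follows.
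\end{proof}

We also need the following known result. Dvo\v{r}\'ak showed that its hypotheses make the class nowhere dense, and the bound on the number of edges is due to Ne\v{s}et\v{r}il and Ossona de Mendez.

\begin{theorem}[\cite{Dvorak,NO}]\label{thm:sparse}
Let $\mathcal D$ be a hereditary class whose members exclude a fixed biclique as a subgraph. Suppose that for every $k$ there is $n$ such that no member of $\mathcal D$ is obtained from $K_n$ by subdividing each edge at most $k$ times. Then, for every $\varepsilon>0$, the graphs $H\in\mathcal D$ satisfy $|E(H)|=O(|V(H)|^{1+\varepsilon})$.
\end{theorem}

\begin{theorem}\label{thm:nowhere}
For a hereditary class $\G$, the following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item For every $r$, the class $\G$ has bounded $\abn_r$.
\item There is $D$ such that, for every $r$, the graphs $G\in\G$ satisfy $\bn_r(G)=O_r(\omega(G)^D)$.
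\item For every $k\ge0$ there is $t$ such that $\G$ contains neither $K_{t,t}^{(k)}$ nor $L(K_{t,t}^{(k)})$.
\item For every $r$ there is $t$ such that no graph in $\G$ has $K_{t,t}$ as a depth-$r$ induced minor.
\item For every $r$ and $\varepsilon>0$, the graphs $G\in\G$ satisfy $\awcol_r(G)=O_{r,\varepsilon}(\alpha(G)^\varepsilon)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). By Observation~\ref{obs:lower}, $\G$ excludes $K_{t,t}$ for some $t\ge2$. Let $A$ be a vertex set of $G\in\G$, and let $J$ be a largest independent subset of $A$. Group the vertices of $A$ by the set $T\subseteq J$ of vertices that they touch. Each group has independence number less than $t$. This follows from Observation~\ref{obs:exchange} if $|T|<t$, and from $K_{t,t}$-freeness otherwise. By the Erd\H{o}s--Szekeres bound on Ramsey numbers, $|A|\le2^{\alpha(A)}(\omega(G)+1)^{t-1}$. Applied to hitting sets, this gives (2) with $D=t-1$.

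Assume (2), with $D$ a positive integer, and suppose that (3) fails for some $k$. The graph $K_{t,t}^{(k)}$ is triangle-free and has $\bn_{3k+1}\ge t$ by Observation~\ref{obs:lower}. So it is $L(K_{t,t}^{(k)})$ that belongs to $\G$ for all $t$. It follows that $L(H^{(k)})\in\G$ for every bipartite graph $H$.

For $w\ge2$, take $w^{D+1}+1$ disjoint complete $w$-ary trees of height $D+1$. Join every two of them by a path of length two between leaves, using each leaf once. The resulting graph $H$ is bipartite, and $L(H^{(k)})$ has clique number at most $w+1$. For each tree, consider the edges of $H^{(k)}$ arising from edges of $H$ with an end in that tree. In $L(H^{(k)})$ these sets are disjoint, pairwise touching, and $r$-shallow for $r=(D+2)(k+1)$. Hence $\bn_r(L(H^{(k)}))>w^{D+1}$, which contradicts (2) for large $w$. This proves (3).

Lemma~\ref{lem:ramsey} shows that (3) implies (4).

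Assume (4), fix $r$, and let $\mathcal D$ be the class of bipartite depth-$r$ induced minors of graphs in $\G$. This class is hereditary. It excludes a biclique as a subgraph, since biclique subgraphs of bipartite graphs are induced. Suppose that a member of $\mathcal D$ arises from $K_{4s}$ by subdividing each edge at most $k$ times. Then $2s$ of its branch vertices are pairwise nonadjacent, so it has $K_{s,s}$ as a depth-$k$ induced minor. Condition (4), at depth $2rk+r+k$, bounds $s$. Hence Theorem~\ref{thm:sparse} applies, and gives
\[
c_r(G,m)=O_{r,\varepsilon}(m^\varepsilon)\qquad\text{for all }G\in\G,\ r\ge0,\ \varepsilon>0 .
\]
Now (5) follows from Theorem~\ref{thm:wcol}. For a depth-$r$ bramble, Theorem~\ref{thm:duality} gives $\tau\le2c_{3r+1}(G,\tau)=O_r(\sqrt\tau)$. So $\tau$ is bounded, and (1) holds.

Finally, suppose that (4) fails for some $r$. For each edge of $K_{t,t}$, keep only a short path between the centres of its two branch sets. This yields a graph $G\in\G$ with at most $2(r+1)t^2$ vertices that still has $K_{t,t}$ as a depth-$r$ induced minor. By Observation~\ref{obs:lower}, $\awcol_{12r+5}(G)\ge t$. As $t$ is arbitrary, (5) fails for $\varepsilon=1/3$.
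\end{proof}

The equivalence of (1) and (2) is a form of weak awesomeness for the sequence $(\bn_r)_{r\ge0}$. By Remark~\ref{rem:line}, it fails if $D$ is allowed to depend on $r$.

\subsection{Polynomial expansion}

A class has polynomial expansion exactly when $\bn_r$ is bounded on it by a polynomial in $r$~\cite{Shallow}. We show that this property is awesome, with no restriction on the dependence on the clique number. We use three known results.

\begin{theorem}\label{thm:known}
The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item \textup{(Munaro~\cite{Munaro})} For a hereditary class, the following are equivalent: every subclass of bounded clique number has polynomial expansion; every such subclass has treewidth $O(n^{1-\delta})$ for some $\delta>0$; the whole class has $\alpha$-treewidth $O(n^{1-\varepsilon})$ for some $\varepsilon>0$.
\item \textup{(Chekuri and Chuzhoy~\cite{CC})} There is a constant $a$ such that every graph $H$ on $m\ge2$ vertices has a subgraph of maximum degree at most three and treewidth at least $\tw(H)/(a\log^am)$.
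\item \textup{(Fox and Pach~\cite{FP})} Let $0<\gamma<1$ and $K\ge1$. If every $m$-vertex induced subgraph of $H$ has treewidth at most $Km^{1-\gamma}$, for all $m$, then $|E(H)|=O_\gamma(K^{1/\gamma}|V(H)|)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:poly}
For a hereditary class $\G$, the following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item Every subclass of $\G$ of bounded clique number has polynomial expansion.
\item There is $C\ge1$ such that $\abn_r(G)\le C(r+1)^C$ for all $r$ and all $G\in\G$.
\item There is $\varepsilon>0$ such that the graphs $G\in\G$ satisfy $\atw(G)=O(\alpha(G)^{1-\varepsilon})$.
\end{enumerate}
In particular, every $(\tw,\omega)$-bounded class satisfies (2) and (3).
\end{theorem}

\begin{proof}
Assume (1). By Theorem~\ref{thm:duality}, it suffices to bound $d_r(G)$ by a polynomial in $r$. As in~\cite{Munaro}, we reduce the clique number by passing to a minor of maximum degree three. By Theorem~\ref{thm:known}(a), there is $0<\delta<1$ such that the $n$-vertex graphs in $\G$ with clique number at most $12$ have treewidth $O(n^{1-\delta})$.

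Let $H$ be a bipartite depth-$r$ induced minor of $G\in\G$ with $m$ vertices, and let $H'$ be a subgraph of $H$ of maximum degree at most three. For each edge of $H'$, choose an edge of $G$ between the two branch sets. Join each of its ends to the centre of its branch set by a shortest path inside that set. These paths and the centres induce a graph $G'\in\G$ with at most $3(r+1)m$ vertices, which has $H'$ as a minor. A clique of $G'$ meets at most two branch sets. Within each branch set, $G'$ is covered by at most three induced paths. So $\omega(G')\le12$, and
\[
\tw(H')\le\tw(G')=O\big((r+1)\,m^{1-\delta}\big).
\]
By Theorem~\ref{thm:known}(b), $\tw(H)=O((r+1)\,m^{1-\delta/2})$. The same argument applies to every induced subgraph of $H$. Theorem~\ref{thm:known}(c) now gives $d_r(G)=O((r+1)^{2/\delta})$, which proves (2).

Assume (2). Apply Proposition~\ref{prop:tw}(b) with $\eta=\alpha(G)^{-1/(2C)}$ and the least admissible $r$. This gives
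\[
\atw(G)=O\big(\alpha(G)^{1/2}(1+\log\alpha(G))^C+\alpha(G)^{1-1/(2C)}\big),
\]
and (3) follows. Finally, (3) implies (1) by Theorem~\ref{thm:known}(a), since $\alpha(G)\le|V(G)|$. The last assertion holds because classes of bounded treewidth have polynomial expansion.
\end{proof}

\subsection{Some applications}

By Proposition~\ref{prop:tw}(a), a bound on shallow brambles becomes a bound on $\alpha$-treewidth when induced paths are short. Write $p(G)$ for the number of vertices of a longest induced path in $G$.

\begin{corollary}\label{cor:paths}
In a class satisfying the conditions of Theorem~\ref{thm:nowhere}, $\atw(G)$ is bounded by a function of $p(G)$. In a class satisfying the conditions of Theorem~\ref{thm:poly}, and hence in every $(\tw,\omega)$-bounded class, it is bounded by a polynomial in $p(G)$.
\end{corollary}

So in any counterexample to the conjecture of Dallard, Milani\v{c}, and \v{S}torgel, the graphs of $\alpha$-treewidth $k$ have induced paths of order $k^{\Omega(1)}$.

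For large $t$, the graphs $K_{t,t}^{(k)}$ with $k\ge1$ and $L(K_{t,t}^{(k)})$ with $k\ge0$ contain an induced $P_n$. The class of $\{P_n,K_{n,n}\}$-free graphs thus satisfies Theorem~\ref{thm:nowhere}(3), and Corollary~\ref{cor:paths} recovers the theorem of Hajebi and Spirkl~\cite{HS} that it has bounded $\alpha$-treewidth.

\begin{corollary}\label{cor:biclique}
For every $t$ there is $C_t$ with the following property. Let $G$ be a non-null graph with no $K_{t,t}$ induced minor. Then every family of $r$-shallow sets in $G$ satisfies $\tau\le C_t(r+1)^4\nu$, and
\[
\awcol_r(G)\le C_t(r+1)^4(1+\log\alpha(G)),\qquad \atw(G)\le C_t\,p(G)^4 .
\]
\end{corollary}

\begin{proof}
A bipartite induced minor of $G$ has no $K_{t,t}$ subgraph and no induced subdivision of $K_{t,t}$. K\"uhn and Osthus~\cite{KO} proved that such graphs have average degree bounded in terms of $t$. So $d_r(G)$ is bounded independently of $r$. Apply Theorems~\ref{thm:duality} and~\ref{thm:wcol} and Proposition~\ref{prop:tw}(a).
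\end{proof}

Having $\alpha(G)$ in place of $n$ in Theorem~\ref{thm:poly} also has an algorithmic consequence.

\begin{corollary}\label{cor:algorithm}
Let $\G$ satisfy the conditions of Theorem~\ref{thm:poly}. There is $\varepsilon>0$ such that one can decide in time $2^{O(k^2)}n^{O(k^{1-\varepsilon})}$ whether an $n$-vertex graph $G\in\G$ has an independent set of size $k$.
\end{corollary}

\begin{proof}
Choose $C$ and $0<\varepsilon<1$ with $\atw(G)\le C\alpha(G)^{1-\varepsilon}$ on $\G$, and let $h=\lceil Ck^{1-\varepsilon}\rceil$. In time $2^{O(h^2)}n^{O(h)}$, the algorithm of~\cite{DFGKM} either reports that $\atw(G)>h$ or finds a tree decomposition whose bags have independence number at most $8h$. In the first case $\alpha(G)>k$. In the second, $\alpha(G)$ can be computed in time $n^{O(h)}$ by~\cite{DMS2}.
\end{proof}

\section{Discussion and open problems}\label{sec:discussion}

Theorems~\ref{thm:nowhere} and~\ref{thm:poly} give independence variants of nowhere denseness and of polynomial expansion. Bounded expansion lies between these two notions, and there our picture is incomplete. The $\alpha$-degeneracy of $G$ is at most $\awcol_1(G)$, so it is $O(1+\log\alpha(G))$ whenever $d_1(G)$ is bounded. The logarithm is needed for weak colouring numbers of larger radius, but we do not know whether it is needed here.

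\begin{question}
Suppose that $d_r$ is bounded on a class for every $r$. Does the class have bounded $\alpha$-degeneracy?
\end{question}

We have not tried to optimise the exponents in Theorem~\ref{thm:halving}. The dependence on the radius is of particular interest because of Corollary~\ref{cor:biclique}.

\begin{question}
Do graphs with no $K_{t,t}$ induced minor satisfy $\abn_r=O_t(r+1)$?
\end{question}

Finally, our linear program has a constraint for every independent set, so the proof does not directly give an efficient algorithm.

\begin{question}
For fixed $r$ and bounded $d_r(G)$, can a set $B$ as in Theorem~\ref{thm:halving} be found in polynomial time, possibly with a larger constant in place of $c_r$?
\end{question}

\end{document}
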